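\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\bigskip}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\claimpf}[1]{\medskip\noindent{\bf Proof of Claim #1:}}
\newcommand{\claimend}{$\Box$\medskip}
\def\B{{\mathcal B}}
\def\eps{\varepsilon}

\begin{document}
\title{Strong immersion and coloring with constant clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Lescure and Meyniel conjectured that every graph with no strong $K_t$-immersion is properly $(t-1)$-colorable.
We prove that such graphs have $(t-1)$-colorings whose monochromatic components have size at most an absolute constant, independent of $t$.
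In fact $(\gamma+\eps)t$ colors suffice for large $t$, with a constant depending only on $\eps$, where $\gamma<1/3$ is the limiting ratio for clustered coloring of graphs of bounded maximum degree.
This number of colors is asymptotically optimal, even if the size of the components may depend on $t$.

We also determine, up to an additive constant, the clustered chromatic number of graphs excluding any fixed strong immersion in terms of the bounded degree case.
This proves a conjecture of Liu.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, and may have loops and parallel edges unless they are called simple.
The conjectures of Haj\'os and Hadwiger assert that graphs with no subdivision of $K_t$, and graphs with no $K_t$-minor, are properly $(t-1)$-colorable.
The first holds for $t\le4$ \cite{dirac} but fails badly in general \cite{ef}, and a counterexample to the second was announced recently \cite{openai}.
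The third conjecture of this kind, which concerns immersions, is open.

An {\it $H$-immersion} in a graph $G$ maps the vertices of $H$ to distinct vertices of $G$, called {\it terminals}, and the edges of $H$ to pairwise edge-disjoint paths joining the corresponding terminals.
(A loop is mapped to a cycle through its terminal.)
The immersion is {\it strong} if the image of each edge contains no terminals other than the images of its ends.

\begin{conjecture}[Lescure and Meyniel \cite{lm}] \label{lm_conj}
Every loopless graph with no strong $K_t$-immersion is properly $(t-1)$-colorable.
\end{conjecture}

Abu-Khzam and Langston \cite{al} proposed the weaker statement without the word ``strong''.
That version is known for $t\le7$ \cite{dkmo,lm}, and both versions were recently proved for graphs with independence number two \cite{dahlke,dw}.
The best published general bounds are about $11t$ colors for strong immersions, by Dvo\v{r}\'ak and Yepremyan \cite{dy}, and about $3.54t$ colors for immersions, by Gauthier, Le and Wollan \cite{glw}.

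A graph is {\it $k$-colorable with clustering $N$} if its vertices can be colored with $k$ colors so that each monochromatic component has at most $N$ vertices.
The {\it clustered chromatic number} of a class is the least $k$ for which some $N$ works for all its members.
We write $\chi_*(x)$, $\chi_*(H)$ and $\chi^s_*(H)$ for the clustered chromatic numbers of the graphs with maximum degree at most $x$, with no $H$-immersion, and with no strong $H$-immersion, respectively.
A partition theorem of Lov\'asz \cite{lovasz} gives $\chi_*(x)\le\lceil\frac{x+1}{D+1}\rceil\chi_*(D)$ for all $x$ and $D$, so we may define
$$\gamma=\lim_{x\to\infty}\frac{\chi_*(x)}{x}=\inf_{x\ge0}\frac{\chi_*(x)}{x+1}.$$
It is known that $\chi_*(x)\le\lceil\frac{x+1}3\rceil$ and $\frac14\le\gamma<\frac13$ \cite{adov,hst}.

Van den Heuvel and Wood \cite{hw} asked for the values of $\chi_*(K_t)$ and $\chi^s_*(K_t)$.
Liu \cite{liu} proved that if $H$ has maximum degree $d\ge1$, then
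$$\chi_*(d-1)\le\chi_*(H)\le\max\{\chi_*(d-1)+1,4\}.$$
This leaves two gaps between clustered coloring and Conjecture \ref{lm_conj}.
First, the clustering grows with $t$, as it also does in the clustered versions of the conjectures of Hadwiger and Haj\'os \cite{demw,lw}.
So these colorings move further away from proper colorings as $t$ increases.
Second, the theorem does not apply to strong immersions, where the best bound we are aware of is $\chi^s_*(K_t)\le4t-9$ for $t\ge3$ \cite{lw}.
Our main theorem closes both gaps.

\begin{theorem} \label{main}
For every $\eps>0$ there exist integers $N$ and $t_0$ such that for every $t\ge t_0$, every graph with no strong $K_t$-immersion is $\lfloor(\gamma+\eps)t\rfloor$-colorable with clustering $N$.
\end{theorem}

Graphs of maximum degree $t-2$ have no $K_t$-immersion, and $\chi_*(t-2)\ge\gamma(t-1)$.
So $\gamma$ cannot be replaced by a smaller number, even if $N$ may depend on $t$.
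Since $\gamma<1/3$, Conjecture \ref{lm_conj} holds up to an absolute constant in the clustering, with most of the colors to spare.

\begin{corollary} \label{absolute}
There exists an integer $N$ such that for every $t\ge2$, every graph with no strong $K_t$-immersion is $\min\{t-1,\lceil\frac{t-1}3\rceil+2\}$-colorable with clustering $N$.
\end{corollary}

As far as we know, it was open whether $t-1$ colors suffice with clustering independent of $t$, even for graphs with no $K_t$-immersion.
Nothing similar holds for subdivisions: $O(t)$ colors with constant clustering would give a proper $O(t)$-coloring, contrary to \cite{ef}.
We stress that our $N$ is large and that Conjecture \ref{lm_conj}, the case $N=1$, remains open.
We also do not determine $\gamma$.

Our second theorem treats every excluded graph.
Liu \cite[Conjecture 6.3]{liu} conjectured that $\chi^s_*(H)-\chi_*(H)$ is bounded by an absolute constant.

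\begin{theorem} \label{general}
If $d\ge4$ and $H$ has maximum degree at most $d$, then $\chi^s_*(H)\le\chi_*(d-1)+2$.
\end{theorem}

Since $\chi_*(3)=2$, it follows that $\chi^s_*(H)\le\chi_*(H)+3$ for every $H$, and that $\chi^s_*(H)\le\chi_*(H)+2$ when $H$ has maximum degree at least three.
So Liu's conjecture is true.
Theorem \ref{general} is tight for infinitely many complete graphs, because $\chi^s_*(K_{d+1})\ge\chi_*(d-3)+2$ \cite[Proposition 6.2]{liu} and $\chi_*(d-3)=\chi_*(d-1)$ for infinitely many $d$.

Both proofs follow the plan of \cite{liu}: cut the graph along small edge-cuts and color the small sides as if they formed a graph of bounded degree.
However, we use neither the structure theorem nor the gluing lemma behind that paper.
Instead we study sets of vertices that no small edge-cut separates.
Chudnovsky, Dvo\v{r}\'ak, Klimo\v{s}ov\'a and Seymour \cite{cdks}, Dvo\v{r}\'ak and Klimo\v{s}ov\'a \cite{dk} and Marx and Wollan \cite{mw} showed that high edge-connectivity severely restricts graphs excluding an immersion, and Theorem \ref{general} needs only a variant of their results.
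Theorem \ref{main} needs a statement at the right scale.
We prove that if no cut with fewer than $(1+\theta)t$ edges separates a set $X$, then the simple graph induced on $X$ can be broken into pieces of size $O(t)$ by deleting $o(t)$ edges per vertex on average (Theorem \ref{fragment}).
We then show that this property allows a coloring with $o(t)$ colors and clustering independent of $t$ (Lemma \ref{color_fragment}).

The paper is arranged as follows.
Section \ref{sec:def} contains notation and tools.
In Section \ref{sec:hub} we study inseparable sets, and in Section \ref{sec:general} we prove Theorem \ref{general}.
Sections \ref{sec:expander} and \ref{sec:color} prove Theorem \ref{fragment} and Lemma \ref{color_fragment}.
We combine them in Section \ref{sec:main} and close with some remarks in Section \ref{sec:remarks}.

\section{Notation and tools} \label{sec:def}

For $S\subseteq V(G)$, let $\partial_G(S)$ be the number of edges with exactly one end in $S$.
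A set $X\subseteq V(G)$ is {\it $d$-inseparable} if $\partial_G(S)\ge d$ whenever $S$ contains some but not all vertices of $X$.
A set of vertices {\it spans} the edges with both ends in it.
We begin with two standard lemmas.

\begin{lemma} \label{uncross}
Let $\mathcal S$ be a family of subsets of $V(G)$ with $\partial_G(S)\le c$ for all $S\in\mathcal S$.
Then $\bigcup\mathcal S$ can be partitioned into nonempty sets $S'$ with $\partial_G(S')\le c$, each contained in a member of $\mathcal S$.
\end{lemma}

\begin{pf}
Among all coverings of $\bigcup\mathcal S$ by such sets, take one with the least total size.
Suppose that two members $A$ and $B$ intersect.
Since $\partial_G(A-B)+\partial_G(B-A)\le\partial_G(A)+\partial_G(B)$, we may assume $\partial_G(A-B)\le c$.
Replacing $A$ by $A-B$, or dropping $A$ if $A\subseteq B$, gives a contradiction.
\end{pf}

\begin{lemma} \label{compress}
Let $Z$ be a $d$-inseparable set in $G$ with $|Z|\ge2$, let $J$ be a simple subgraph of $G[Z]$, and let $\mu$ be a positive even integer.
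Then there exist a $\mu d$-edge-connected graph $M$ with vertex set $Z$ and, for each $e\in E(M)$, a path $W_e$ in $G$ between the ends of $e$ with no internal vertex in $Z$, such that
\begin{enumerate}
\item $M$ is the union of $J$ and $\mu d$ forests, and $W_e=e$ for $e\in E(J)$, and
\item each edge of $G$ lies in at most $\mu$ of the paths $W_e$.
\end{enumerate}
\end{lemma}

\begin{pf}
Delete the loops of $G$ and replace every other edge by $\mu$ parallel copies.
All degrees are now even, so there is no cut-edge.
By Mader's theorem \cite{mader}, the edges at any vertex of such a graph can be split off in pairs without changing the local edge-connectivity between any two other vertices.
Do this for each vertex outside $Z$ in turn, discarding loops.
We obtain a $\mu d$-edge-connected graph $M_0$ on $Z$.
Its edges correspond to edge-disjoint trails with interiors outside $Z$, and these give the paths $W_e$.
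Remove a maximal forest from $M_0$, and repeat until $\mu d$ forests have been removed.
Their union is $\mu d$-edge-connected \cite{ni}.
Let $M$ consist of these forests and one copy of each edge of $J$.
\end{pf}

Let $Y\subseteq V(M)$ and $u\in Y$.
An {\it $(f,\kappa)$-fan} from $u$ to $Y$ is a set of $f$ edge-disjoint paths from $u$ to $Y-\{u\}$ such that at most $\kappa$ of them end at any one vertex, and every vertex of $Y$ that is internal to one of the paths is {\it full}, meaning that exactly $\kappa$ of the paths end there.

\begin{lemma} \label{fan}
Let $f\le k$ and $\kappa$ be positive integers.
Let $M$ be a $k$-edge-connected graph, $E'\subseteq E(M)$ and $Y\subseteq V(M)$ with $|Y|>k/\kappa+1$.
Then for all but at most
$$\frac{2|E'|(k/\kappa+1)}{k-f+1}$$
vertices $u\in Y$, there is an $(f,\kappa)$-fan from $u$ to $Y$ in $M-E'$.
\end{lemma}

\begin{pf}
The condition on internal vertices follows from the other conditions by minimizing the total length of the paths.
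So if $u$ has no fan, the max-flow min-cut theorem gives a set $S\ni u$ with
$\partial_{M-E'}(S)+\kappa(|S\cap Y|-1)\le f-1$.
By Lemma \ref{uncross}, all such vertices $u$ are covered by disjoint nonempty sets $S'$ with $\partial_{M-E'}(S')\le f-1$ and $|S'\cap Y|\le k/\kappa+1$.
Each $S'$ is a proper subset of $V(M)$, so at least $k-f+1$ edges of $E'$ leave it.
Hence there are at most $2|E'|/(k-f+1)$ of these sets.
\end{pf}

We also use the following special case of a theorem of Robertson and Seymour.

\begin{theorem}[{\cite[(5.3)]{rs13}}] \label{rs}
Let $R$ be a set of vertices of a graph $\Gamma$.
Let $B_1,\dots,B_s$, where $s\ge2|R|$, be pairwise disjoint and pairwise adjacent connected subgraphs of $\Gamma$.
Suppose that for every $i$ and every set $D$ of fewer than $|R|$ vertices disjoint from $B_i$, there is a path from $R$ to $B_i$ in $\Gamma-D$.
Then for every partition of $R$ into pairs, there are vertex-disjoint paths joining the pairs.
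\end{theorem}

\section{Inseparable sets} \label{sec:hub}

The results of this section are variants of results in \cite{cdks,dk,mw}.
In particular, Statement 1 of Lemma \ref{class} is proved in \cite{dk} with a bound exponential in $d$, and the use of Theorem \ref{rs} in a line graph follows \cite{mw}.
We give proofs because Section \ref{sec:expander} needs polynomial bounds.

Let $X\subseteq V(G)$.
An {\it $X$-hub of order $p$} is a family $A_1,\dots,A_p$ of edge-disjoint connected subgraphs of $G$ such that every two share a vertex, and each $A_i$ has a vertex $z_i\in X$ that lies in no other $A_j$.

\begin{lemma} \label{hub}
Let $d$ and $h$ be positive integers, and let $H$ be a loopless graph with $h$ vertices and maximum degree at most $d$.
If $X$ is $d$-inseparable in $G$ and there is an $X$-hub of order $p=320d^6h^4$, then $G$ contains a strong $H$-immersion.
\end{lemma}

\begin{pf}
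We may assume that $G$ is loopless.
Let $\mu=2dh$ and $k=\mu d$, so $p=40hk^3$.
Apply Lemma \ref{compress} to $Z=\{z_1,\dots,z_p\}$, with $J$ edgeless, to obtain $M$.
At least $20hk^3$ vertices have degree at most $4k$ in $M$.

We choose terminals $u_1,\dots,u_h$ of degree at most $4k$ in $M$ one at a time, each with a fan.
Let $U$ be the set of vertices of the fans chosen so far.
Let $E'$ consist of the edges of $M$ spanned by $U$ or incident with an earlier terminal.
The next fan will be a $(k,1)$-fan in $M-E'$ from a vertex of $Z-U$ to $Z-U$, so it adds exactly $k+1$ vertices to $U$.
Hence $|U|\le2hk$ and $|E'|\le k|U|+4kh\le4hk^2$.
Lemma \ref{fan} excludes at most $16hk^3$ vertices, so the next terminal exists.

Replace each edge $e$ of the fans by $W_e$.
We obtain $\mu d$ walks in $G$ from each terminal.
No walk visits a terminal after its first vertex, the walks end at distinct vertices $z_j$, and each edge of $G$ lies in at most $\mu$ walks.

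Define a graph $\Gamma$ whose vertices are the edges of $G$ together with a set $R$ of {\it roots}.
Two edges of $G$ are adjacent in $\Gamma$ if they have a common end that is not a terminal.
For the $i$-th vertex $v$ of $H$ there are $\deg_H(v)$ roots, each adjacent to all edges of $G$ at $u_i$.
Thus $|R|\le dh\le\mu$.
If $z_j$ is not a terminal, then $A_j$ contains no terminal.
So the sets $B_j=E(A_j)$ for these $p-h\ge2|R|$ indices $j$ are disjoint, connected and pairwise adjacent in $\Gamma$.

Give each root $\mu$ of the walks from its terminal, with no walk given twice.
This yields $\mu|R|$ walks in $\Gamma$, each from a root to its own set $B_j$.
Let $D\subseteq V(\Gamma)$ with $|D|<|R|$.
Each element of $D$ lies on at most $\mu$ of these walks and in at most one $B_j$.
Since $(|R|-1)(\mu+1)<\mu|R|$, some walk and its set $B_j$ both avoid $D$.
Every other $B_i$ is adjacent to this $B_j$, so the hypothesis of Theorem \ref{rs} holds.

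Pair the roots according to the edges of $H$, and apply Theorem \ref{rs}.
The interior of each resulting path contains the edges of a path of $G$ between the two corresponding terminals with no terminal inside.
These paths are edge-disjoint, so they form a strong $H$-immersion.
\end{pf}

\begin{lemma} \label{class}
Let $d,h,H$ and $p$ be as in Lemma \ref{hub}.
Let $X$ be a $d$-inseparable set in a graph $G$ with no strong $H$-immersion.
Then
\begin{enumerate}
\item every vertex of $G[X]$ has fewer than $p$ other vertices of $X$ as neighbors,
\item $G[X]$ has no $K_{2p}$-minor, and
\item if $d\ge4$, then the tree-width of $G[X]$ is bounded by a function of $p$.
\end{enumerate}
\end{lemma}

\begin{pf}
It suffices to find an $X$-hub of order $p$ when one of the statements fails.
A star with $p$ edges in $G[X]$ is such a hub.

Suppose $C_1,\dots,C_p,C_1',\dots,C_p'$ are the branch sets of a $K_{2p}$-minor in $G[X]$.
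Let $A_i$ consist of $G[C_i\cup C_i']$ and one edge from $C_i'$ to $C_j'$ for each $j>i$, and choose $z_i\in C_i$.
This is a hub.

If $G[X]$ has sufficiently large tree-width, then it contains a large wall \cite{rs5}.
By \cite[1.5]{cdks}, if $S$ is a sufficiently large set of diagonal vertices of a wall in $G$ and these vertices are pairwise $4$-edge-connected in $G$, then $G$ contains a strong immersion of the $p\times p$ grid with all terminals in $S$.
As $d\ge4$, this applies with $S\subseteq X$.
Let $A_i$ be the image of the union of row $i$ and column $i$, and let $z_i$ be the image of the vertex $(i,i)$.
This is again a hub.
\end{pf}

\section{Proof of Theorem \ref{general}} \label{sec:general}

Subdividing the loops of $H$ only enlarges the class of graphs with no strong $H$-immersion, so we may assume that $H$ is loopless.
Theorem \ref{general} then follows from the next lemma.

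\begin{lemma}
Let $d\ge4$, let $H$ be a loopless graph with maximum degree at most $d$, and let $k=\chi_*(d-1)+2$.
There exists $N$ such that the following holds.
Let $G$ be a graph with no strong $H$-immersion, let $W\subseteq V(G)$ with $1\le|W|\le d-1$, and let $i\in[k]$.
Then $G$ has a $k$-coloring with clustering $N$ in which every vertex of $W$ has color $i$, and no vertex outside $W$ with a neighbor in $W$ has color $i$.
\end{lemma}

\begin{pf}
We use induction on $|V(G)|$.
The constants $N_1$ and $N_2$ below depend only on $d$ and $H$, and we take $N=\max\{N_1,(d-1)N_2\}$.

Obtain $G^+$ from $G$ by adding a vertex $r$ joined to each vertex of $W$ by $d$ parallel edges.
Let $H'$ be the disjoint union of $d^2$ copies of $H$.
In a strong $H'$-immersion in $G^+$, at most $d(d-1)+1<d^2$ of the copies could use $r$.
So $G^+$ has no strong $H'$-immersion.

Let $X$ be the set of vertices of $G$ joined to $r$ by $d$ edge-disjoint paths in $G^+$.
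Then $W\subseteq X$, and $X$ is $d$-inseparable in $G^+$.
By Lemma \ref{class} applied to $H'$, the simple graph underlying $G[X]$ has bounded maximum degree and bounded tree-width.
Such graphs are $2$-colorable with bounded clustering \cite{adov}.
Take such a coloring with colors $i$ and $j$, where $j\ne i$.
Recolor $W$ with $i$, and recolor its neighbors in $X-W$ with $j$.
We have changed boundedly many vertices in a graph of bounded degree, so the clustering is at most a constant $N_1$.

Each vertex of $G-X$ lies in a set $S\subseteq V(G)$ with $\partial_{G^+}(S)\le d-1$, and every such set is disjoint from $X$.
By Lemma \ref{uncross}, $V(G)-X$ has a partition into sets $Q$ with $\partial_G(Q)\le d-1$.
Join two of these sets if $G$ has an edge between them.
The resulting graph has maximum degree at most $d-1$, so it has a coloring $c$ with colors from $[k]-\{i,j\}$ and clustering at most a constant $N_2$.

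For each $Q$, choose a nonempty set $W_Q\subseteq Q$ of size at most $d-1$ that contains every vertex of $Q$ with a neighbor outside $Q$.
Color $G[Q]$ by induction, using the set $W_Q$ and the color $c(Q)$.
Every monochromatic component of $G$ now lies in $X$, or in some $Q-W_Q$, or in the union of the sets $W_Q$ over one monochromatic component of $c$.
So it has at most $N$ vertices.
The neighbors of $W$ outside $X$ lie in the sets $W_Q$, so they do not have color $i$.
\end{pf}

\section{From expanders to immersions} \label{sec:expander}

Let $L:(0,1]\to[1,\infty)$ be a function.
A simple graph $F$ is {\it $(t,L)$-fragmentable} if for every $\alpha\in(0,1]$, every subgraph $F'$ of $F$ has a vertex partition into parts of size at most $L(\alpha)t$ with at most $\alpha t|V(F')|$ edges between different parts.
The goal of this section is the following theorem.

\begin{theorem} \label{fragment}
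For every $\theta\in(0,1]$ there exists a function $L$ such that the following holds for every positive integer $t$.
If $X$ is a $(1+\theta)t$-inseparable set in a graph $G$ with no strong $K_t$-immersion, then every simple subgraph of $G[X]$ is $(t,L)$-fragmentable.
\end{theorem}

The obstruction to being fragmentable is a weak expander with many more than $t$ vertices.
Expanders of this kind go back to Koml\'os and Szemer\'edi \cite{ks}, and Liu, Wang and Yang \cite{lwy} used them to find clique immersions.
The difficulty here is that the degrees in our expander may be much smaller than $t$.
The missing edges at each terminal must come from the rest of $G$.

We first sketch the argument.
We choose $m$ terminals, where $m$ is slightly larger than $t$, and send about $m$ paths from each terminal to well spread vertices of the expander.
These paths may be long, but they use few edges of the expander.
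We construct them half-integrally, using Lemma \ref{compress}, and then round them as a single flow.
Next we join their ends in pairs by short paths.
Throughout, we discard the few vertices where the expander has been damaged, as in expander pruning \cite{sw}.
This links almost all pairs of terminals, and the spare terminals repair the rest.

\begin{lemma} \label{expander}
Let $\delta=1/1000$.
For every $\theta\in(0,1]$ there exists $L_0$ such that the following holds.
Let $t,G,X$ be as in Theorem \ref{fragment}.
Let $J$ be a simple subgraph of $G[X]$ with $n=xt$ vertices, where $x\ge L_0$, and let $\varphi=tx^{-\delta}$.
Then there is a set $S\subseteq V(J)$ with $|S|\le n/2$ and $\partial_J(S)<\varphi|S|$.
\end{lemma}

\begin{pf}
Suppose not.
Then $\partial_J(S)\ge\varphi\min\{|S|,n-|S|\}$ for every $S\subseteq V(J)$.
All implied constants depend only on $\theta$, and we take $L_0$ sufficiently large.

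\claim{1} $x\le t^{50}$. In particular, $t$ is large and $x^{8\delta}\le t$.

\claimpf{1}
Let $p=320t^{10}$.
By Lemma \ref{class}, $J$ has maximum degree less than $p$ and no $K_{2p}$-minor.
By the separator theorem of Alon, Seymour and Thomas \cite{ast}, $V(J)$ has a partition $(A,B,C)$ with $|A|,|B|\le2n/3$, $|C|\le(2p)^{3/2}\sqrt n$, and no edge between $A$ and $B$.
If $|C|<n/3$, then one of $A,B$ has between $n/3$ and $2n/3$ vertices, so $\varphi n/3\le p|C|$.
Since $\varphi\ge n^{-\delta}$, we have $n^{1-\delta}/3\le p|C|$ whether or not $|C|<n/3$.
Thus $n^{1/2-\delta}=O(t^{25})$, and so $x=O(t^{49.2})$.
As $x\ge L_0$, the claim follows.
\claimend

Every simple graph with minimum degree at least $11t+7$ contains a strong $K_t$-immersion \cite{dy}.
So every set of $s$ vertices spans at most $12ts$ edges of $J$.
Let
$$\ell=x^{2\delta},\qquad \kappa=\lceil tx^{-4\delta}\rceil\le2tx^{-4\delta},\qquad m=\lceil(1+\theta/2)t\rceil.$$

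We maintain a growing set $E_0\subseteq E(J)$ of {\it spent} edges and a growing set $P\subseteq V(J)$, both initially empty.
We will spend $O(t^2\ell)$ edges in total.
Each time $E_0$ grows, we enlarge $P$ to an inclusion-maximal set such that
$$|P|\le0.6n\quad\text{and}\quad\partial_{J-E_0}(P)\le\varphi|P|/2.$$
The empty set is maximal at the start.
The {\it core} is the graph $J^*=(J-E_0)-P$, which shrinks over time.

\claim{2} At all times $|P|=O(tx^{3\delta})$, and the core is connected with diameter at most $\ell$.

\claimpf{2}
We have $2\varphi|P|/3\le\partial_J(P)\le|E_0|+\varphi|P|/2$.
So $|P|\le6|E_0|/\varphi=O(tx^{3\delta})$, and in particular $|P|\le n/10$.
If $S\subseteq V(J^*)$ and $0<|S|\le n/2$, then the maximality of $P$ gives $\partial_{J^*}(S)>\varphi|S|/2$.

Let $S_i$ be the ball of radius $i$ about a vertex of $J^*$, and let $b_i$ be the number of edges of $J^*$ that it spans.
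As long as $|S_i|\le n/2$,
$$b_{i+1}\ge b_i+\varphi|S_i|/2\ge(1+x^{-\delta}/24)b_i.$$
Since $J$ is simple, $|S_1|>\varphi/2$.
So either $|S_1|>n/2$ or $b_2\ge\varphi^2/4$.
Also $b_i\le12tn=48x^{1+2\delta}\cdot\varphi^2/4$ for all $i$.
Hence $|S_i|>n/2$ for some $i=O(x^\delta\log x)$.
Any two such balls intersect.
\claimend

\claim{3} After spending $O(t^2\ell)$ edges, we can find distinct vertices $u_1,\dots,u_m\in P$, called terminals, and at least $m^2-O(t^2x^{-\delta})$ edge-disjoint paths in $G-E(J^*)$ with the following properties.
Each path starts at a terminal, contains no other terminal, and ends in the core.
At most $m$ paths start at each terminal, and at most $\kappa$ paths end at each vertex.

\claimpf{3}
Apply Lemma \ref{compress} to $Z=V(J)$ and $J$, with $\mu=2$ and $d=\lceil(1+\theta)t\rceil$, to obtain $M\supseteq J$.
It is $k$-edge-connected for $k=2d$.
Every set of $s$ vertices spans $O(ts)$ edges of $M$.
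So at least $n/2$ vertices have degree $O(t)$ in $M$, and we call them {\it light}.

We build edge-disjoint trails in $M$ in $m$ rounds.
At the start of round $j$, let $E'$ consist of the edges of $M$ that were used in earlier rounds or are incident with an earlier terminal.
The round has three steps.
\begin{enumerate}
\item[(i)] Choose a light vertex $u_j$ of the core that is incident with at most $\varphi$ edges of $E'$, together with a $(2m,\kappa)$-fan from $u_j$ to $V(J^*)$ in $M-E'$.
\item[(ii)] Spend all edges of $J$ at $u_j$, and every edge of $J^*$ that equals $W_e$ for some edge $e$ of the fan. By Claim 2, this puts $u_j$ into $P$.
\item[(iii)] Consider the $2m$ paths of the fan in turn. If the end of the path is no longer in the core, discard the path. Otherwise extend it along at most $\ell$ edges of the core to a vertex at which fewer than $\kappa$ previously extended paths end, and spend these edges.
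\end{enumerate}

Step (iii) is possible by Claim 2, since at most $2m^2/\kappa=O(tx^{4\delta})$ vertices are the end of $\kappa$ extended paths.
Whenever an edge $e$ of $M$ is used, $W_e$ contains no edge of the core from then on.
So the trails are edge-disjoint.

We next count the spent edges.
If $e$ is an edge of a path of the fan other than its last edge, and both ends of $e$ are in the core, then each end of $e$ is $u_j$ or is full.
There are at most $2m/\kappa=O(x^{4\delta})$ full vertices.
Since $J$ is simple, step (ii) spends $O(t)+2m+O(x^{8\delta})=O(t)$ edges.
Step (iii) spends at most $2m\ell$ edges.
So all rounds together spend $O(t^2\ell)$ edges.

Now we show that step (i) is possible.
Apart from the last edges of their paths, all edges of the earlier fans are spanned by the union of $P$ and the full vertices of those fans.
This union has $O(tx^{4\delta})$ vertices, so it spans $O(t^2x^{4\delta})$ edges of $M$.
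There are $O(t^2\ell)$ other edges in $E'$, so $|E'|=O(t^2x^{4\delta})$.
Hence only $O(tx^{5\delta})$ vertices are incident with more than $\varphi$ edges of $E'$.
Since $k-2m+1\ge\theta t/2$ and $k/\kappa+1=O(x^{4\delta})$, Lemma \ref{fan} shows that only $O(tx^{8\delta})$ vertices of the core have no fan.
These two numbers and $|P|$ are much smaller than $n=xt$, so $u_j$ exists.

After the last round, also discard each trail whose end is not in the core, and each trail that visits a terminal after its first vertex.
A vertex enters $P$ only once, and it is the end of at most $\kappa$ paths of the fan of that round.
So at most $\kappa|P|$ paths are discarded in step (iii).
At most $\kappa|P|$ extended paths end in $P$.
A trail from round $j$ does not return to $u_j$ or visit an earlier terminal, and by (i) at most $m\varphi$ trails visit a later terminal.
Thus at least
$$2m^2-2\kappa|P|-m\varphi=2m^2-O(t^2x^{-\delta})$$
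trails remain.

Replace each edge $e$ of these trails by $W_e$, and send half a unit of flow along each resulting walk.
Consider the network in which each edge of $G-E(J^*)$ gives two opposite arcs of capacity one, arcs entering terminals are omitted, each terminal supplies at most $m$, and each vertex of the core absorbs at most $\kappa$.
By Lemma \ref{compress}, we have a feasible flow of value at least $m^2-O(t^2x^{-\delta})$ in this network.
So there is an integral flow of at least this value with no directed cycle.
Decomposing it gives the required paths.
\claimend

Label the paths from each terminal with distinct elements of $[m]$.
For all but $O(t^2x^{-\delta})$ pairs $\{i,j\}$, there are both a path from $u_i$ labeled $j$ and a path from $u_j$ labeled $i$.
Consider these pairs in turn.
If the ends of both paths are still in the core, join them by a path with at most $\ell$ edges in the core, and spend these edges.
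This spends at most $m^2\ell$ edges in total and fails for at most $\kappa|P|=O(t^2x^{-\delta})$ pairs.
The core contains no terminal.
So $G$ contains a strong immersion of a simple graph $Q$ with $m$ vertices and at most $\sigma^2t^2$ nonadjacent pairs, where $\sigma=O(x^{-\delta/2})$.
We may assume $4\sigma t<\theta t/2\le m-t$.

We finish with a standard argument using paths of length two (compare \cite{ddfmms}).
At most $2\sigma t$ vertices of $Q$ have more than $\sigma t$ non-neighbors.
Choose a set $T$ of $t$ other vertices.
For each nonadjacent pair $a,b\in T$ in turn, choose a common neighbor $c\notin T$ such that $ac$ and $bc$ have not been used.
At most $4\sigma t$ of the $m-t$ candidates for $c$ are excluded, so this is possible.
Thus $Q$ contains a strong $K_t$-immersion.
Strong immersion is a transitive relation, so $G$ contains one too, a contradiction.
\end{pf}

\noindent{\bf Proof of Theorem \ref{fragment}.}
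We use the usual recursive separation argument \cite{lt}.
Given $\alpha$, choose $L(\alpha)\ge\max\{L_0,1\}$ with $L(\alpha)^{-\delta}\le(1-2^{-\delta})\alpha$.
Let $F'$ be a simple subgraph of $G[X]$, and start with the single part $V(F')$.
While some part $Q$ has more than $L(\alpha)t$ vertices, apply Lemma \ref{expander} to $F'[Q]$ and split $Q$ into $S$ and $Q-S$.
Pay for the edges between them by charging $t(t/|Q|)^\delta$ to each vertex of $S$.
Whenever a vertex is charged, the size of its part is at least halved.
So its total charge is at most $tL(\alpha)^{-\delta}/(1-2^{-\delta})\le\alpha t$.
\hfill$\blacksquare$

\section{Coloring fragmentable graphs} \label{sec:color}

A fragmentable graph has partitions in which the average vertex has few neighbors outside its part.
This does not directly give a coloring, since the exceptional vertices must be colored too.
Instead we delete the vertices in clusters of constant size and color the clusters in reverse order, using very few colors on each.
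We arrange that when a vertex is deleted, most of its remaining neighbors lie in a bounded number of small dense subgraphs.
We also arrange that each of these subgraphs is later deleted mostly in whole clusters.
Then the neighbors of the vertex use few colors.

\begin{lemma} \label{color_fragment}
For every $\eps\in(0,1]$ and every function $L$, there exist integers $N$ and $t_0$ such that the following holds for $t\ge t_0$.
Let $F$ be a $(t,L)$-fragmentable graph and $\Omega$ a set of at least $70\eps t$ colors.
Suppose that at most $\eps t$ colors are forbidden at each vertex.
Then $F$ has a coloring from $\Omega$ with clustering $N$ in which no vertex receives a color forbidden at it.
\end{lemma}

\begin{pf}
Let $L_1=L(\eps)$.
A {\it patch} is a nonempty subgraph of $F$ with at most $L_1t$ vertices and minimum degree at least $\eps t/2$.
For a family $\B$ of patches, let $\|\B\|=\sum_{B\in\B}|V(B)|$.

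\claim{1} Every subgraph $F'$ of $F$ with more than $2\eps t|V(F')|$ edges contains a patch with minimum degree at least $\eps t$.

\claimpf{1}
Partition $F'$ using $\alpha=\eps$.
Some part $Q$ spans more than $\eps t|Q|$ edges, so $F'[Q]$ has a subgraph with minimum degree at least $\eps t$.
\claimend

Let $\B$ be a family of edge-disjoint patches, and consider a partition of the vertices of their union.
A patch $B\in\B$ is {\it at home} in a part $Q$ if $Q$ spans at least $\eps^2t^2/32$ edges of $B$.
A pair $(v,B)$ with $v\in V(B)$ is {\it stray} if $B$ is not at home in the part containing $v$.
Let $R(\alpha)=16L(\alpha)^2/\eps^2$.

\claim{2} For every $\alpha\in(0,1]$ there is a partition such that
\begin{enumerate}
\item[(a)] at most $R(\alpha)$ patches of $\B$ are at home in any one part,
\item[(b)] at most $4\|\B\|/(\eps t)$ parts have a patch at home in them, and
\item[(c)] there are at most $8\alpha\|\B\|/\eps$ stray pairs.
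\end{enumerate}

\claimpf{2}
Partition the union of the patches into parts of size at most $L(\alpha)t$, with at most $\alpha t\|\B\|$ edges between different parts.
Each part spans at most $L(\alpha)^2t^2/2$ edges, which gives (a).
A part in which some patch is at home has at least $\eps t/4$ vertices, which gives (b).
Suppose that $B$ is not at home in $Q$, and let $a=|V(B)\cap Q|$.
Then $Q$ spans at most $\min\{a^2/2,\eps^2t^2/32\}\le a\eps t/8$ edges of $B$.
So at least $a\eps t/2-a\eps t/4=a\eps t/4$ edges of $B$ leave $Q$.
Summing over all such $B$ and $Q$ gives (c).
\claimend

\claim{3} For every $\beta\in(0,1]$ there exists $K(\beta)\ge1$, depending only on $\beta,\eps$ and $L$, such that if $Y\subseteq V(F)$ and each patch of $\B$ has at least $\beta t$ vertices in $Y$, then $\|\B\|\le K(\beta)|Y|$.

\claimpf{3}
There are at least $\beta\|\B\|/L_1$ pairs $(v,B)$ with $v\in V(B)\cap Y$.
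Apply Claim 2 with $\alpha=\eps\beta/(16L_1)$.
By (c), at most half of these pairs are stray.
By (a), at most $R(\alpha)|Y|$ of them are not stray.
So $K(\beta)=2L_1R(\alpha)/\beta$ works.
\claimend

Let $K_1=8K(\eps/2)$ and $\beta=\eps/K_1$.
Choose $N$ with $K_1L_1(\log_2N+1)/N\le\eps$.

We maintain the set $Y$ of undeleted vertices and a family $\B$ of edge-disjoint patches, each with at least $\beta t$ vertices in $Y$.
Initially $Y=V(F)$ and $\B=\emptyset$.
A patch of $\B$ is {\it active} if it has at least $\eps t/2$ vertices in $Y$.
We ensure that active patches have minimum degree at least $\eps t$, and that the other patches have no edge spanned by $Y$.
An edge of $F[Y]$ is {\it loose} if it belongs to no patch of $\B$.
While $Y\ne\emptyset$, we perform the following steps.
\begin{enumerate}
\item[(i)] As long as the loose edges contain a patch with minimum degree at least $\eps t$, add such a patch to $\B$.
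\item[(ii)] Delete from $Y$ a cluster given by Claim 4 below.
\item[(iii)] From each patch that has just become inactive, remove the edges spanned by $Y$, keeping all its vertices. Then remove from $\B$ each patch with fewer than $\beta t$ vertices in $Y$.
\end{enumerate}
In (iii) each vertex of the patch loses fewer than $\eps t/2$ edges, so what remains is still a patch.

\claim{4} After step (i) there is a set $C\subseteq Y$, called a {\it cluster}, such that each vertex of $C$ is incident with at most $32\eps t$ loose edges and lies in at most $K_1$ active patches, and either
\begin{itemize}
\item $C$ is a single vertex that lies in no patch of $\B$, or
\item $|C|=N$ and all vertices of $C$ lie in exactly the same patches of $\B$.
\end{itemize}

\claimpf{4}
By Claim 1 there are at most $2\eps t|Y|$ loose edges.
So at most $|Y|/8$ vertices of $Y$ are incident with more than $32\eps t$ of them.
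By Claim 3 applied to the active patches, at most $|Y|/8$ vertices of $Y$ lie in more than $K_1$ active patches.
Apply Claim 2 to $\B$ with $\alpha=\eps/(32K(\beta))$.
Since $\|\B\|\le K(\beta)|Y|$, there are at most $|Y|/4$ stray pairs.
Hence at least $|Y|/2$ vertices of $Y$ satisfy both bounds in the claim and are in no stray pair.
Call these vertices {\it good}.

We may assume that every good vertex lies in some patch.
All patches containing a good vertex are at home in its part.
By (a) and (b), there are at most $2^{R(\alpha)}\cdot4K(\beta)|Y|/(\eps t)$ possibilities for the set of these patches.
So one possibility is shared by at least $\eps t/(8K(\beta)2^{R(\alpha)})$ good vertices.
This is at least $N$ when $t_0$ is large.
\claimend

Color the clusters in the reverse of the order in which they were deleted.
We use at most $\log_2N+1$ colors on each cluster, and create no monochromatic edge between different clusters.

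Let $v$ be a vertex of the next cluster to be colored, and consider $Y$ and $\B$ just before this cluster was deleted.
All colored neighbors of $v$ are in $Y$.
At most $32\eps t$ of them are joined to $v$ by loose edges, and the others lie in at most $K_1$ active patches.
Let $B$ be one of these patches.
Every cluster that meets $V(B)$ and is deleted while $B$ is still in $\B$ has size $N$ and is contained in $V(B)$.
There are at most $L_1t/N$ such clusters, and fewer than $\beta t$ vertices of $B$ are deleted after $B$ leaves $\B$.
So the number of colors that are forbidden at $v$ or appear on a neighbor of $v$ is at most
$$\eps t+32\eps t+K_1\Bigl(\frac{L_1t}{N}(\log_2N+1)+\beta t\Bigr)\le35\eps t.$$
Thus at least half of the colors in $\Omega$ are available at each vertex of the cluster.
Some color is therefore available at half or more of the uncolored vertices of the cluster.
Give it to those vertices and repeat.
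This colors the cluster with at most $\log_2N+1$ colors.
Every monochromatic component lies in one cluster, so the clustering is at most $N$.
\end{pf}

\section{Proof of Theorem \ref{main}} \label{sec:main}

We now combine the previous two sections along a Gomory--Hu tree.
Such trees were used for graphs excluding an immersion in \cite{dmms,wollan}.
The step of gluing colorings along small cuts, which is the hard part of \cite{liu}, becomes easy here because we can afford to forbid a small linear number of colors at each vertex.

\bigskip

\noindent{\bf Proof of Theorem \ref{main}.}
We may assume $\eps\le1$.
Define the following.
\begin{itemize}
\item Let $D$ be an integer such that $q=\chi_*(D)$ satisfies $q/(D+1)\le\gamma+\eps/4$. Let $N_1$ be such that all graphs of maximum degree at most $D$ are $q$-colorable with clustering $N_1$.
\item Let $\theta=\eps/4$ and $\zeta=\eps/(600q)$.
\item Let $L$ be given by Theorem \ref{fragment} for $\theta$, and let $N_2$ be given by Lemma \ref{color_fragment} for $2\zeta$ and $L$.
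\item Let $N=\max\{N_1,N_2\}$.
\end{itemize}
Let $t$ be sufficiently large, and let $G$ have no strong $K_t$-immersion.
We may assume that $G$ is simple.
Let $\lambda=\lceil(1+\theta)t\rceil\le3t$ and $\Delta=\lambda+\lfloor3/\zeta\rfloor$.

We use two disjoint sets of colors.
The first has $\lceil140\zeta t\rceil$ colors.
The second consists of $\lceil\frac{\Delta+1}{D+1}\rceil+\lceil2\zeta t\rceil$ {\it groups} of $q$ colors each.
The total number of colors is at most
$$(\gamma+\eps/4)(1+\theta)t+142q\zeta t+O(1)\le(\gamma+3\eps/4)t+O(1)\le(\gamma+\eps)t.$$

Take a Gomory--Hu tree \cite{gh} of $G$, contract its edges of weight at least $\lambda$, and choose a root.
We obtain a rooted tree $T$ and a partition $(X_a:a\in V(T))$ of $V(G)$ into $\lambda$-inseparable sets.
Moreover, if $V_a$ is the union of the sets $X_b$ over $a$ and all its descendants $b$, then $\partial_G(V_a)<\lambda$.

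A vertex $v\in V_a$ is {\it exposed at $a$} if it has more than $\zeta t$ neighbors outside $V_a$.
Fewer than $3/\zeta$ vertices are exposed at any node, and none is exposed at the root.
Assign each vertex $v$ to the node $a$ farthest from the root such that $v\in V_a$ and $v$ is not exposed at $a$.
Let $A_a$ be the set of vertices assigned to $a$ that belong to $X_a$, and let $B_a$ be the set of the other vertices assigned to $a$.

We process the nodes one at a time, each after its parent.
At node $a$ we color $A_a\cup B_a$, forbidding at each vertex the colors of its neighbors colored at earlier nodes.
Each vertex of $A_a\cup B_a$ has at most $\zeta t$ neighbors outside $V_a$.
A vertex of $V_a$ that was colored earlier is assigned to a proper ancestor of $a$, so it is exposed at $a$.
Hence at most $\zeta t+3/\zeta\le2\zeta t$ colors are forbidden at each vertex.

By Theorem \ref{fragment}, $G[A_a]$ is $(t,L)$-fragmentable.
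By Lemma \ref{color_fragment}, we can color it from the first set with clustering $N_2$, avoiding forbidden colors.

Each $v\in B_a$ is exposed at the child $b$ of $a$ with $v\in V_b$.
So $v$ has fewer than $3/\zeta$ neighbors in $B_a\cap V_b$, and it has fewer than $\lambda$ neighbors outside $V_b$.
Thus $G[B_a]$ has maximum degree at most $\Delta$.
Call a group {\it admissible} for $v$ if none of its colors is forbidden at $v$.
Each vertex has at least $\frac{\Delta+1}{D+1}$ admissible groups.
Following Lov\'asz \cite{lovasz}, put each vertex of $B_a$ into an admissible group so that as few edges as possible have both ends in the same group.
A vertex with more than $D$ neighbors in its own group could be moved to decrease this number.
So the vertices in each group induce a graph of maximum degree at most $D$.
We color this graph with the $q$ colors of the group and clustering $N_1$.

Every monochromatic component of $G$ lies in a single set $A_a$ or $B_a$.
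So it has at most $N$ vertices.
\hfill$\blacksquare$

\bigskip

\noindent{\bf Proof of Corollary \ref{absolute}.}
Apply Theorem \ref{main} with $\eps=1/3-\gamma>0$.
This handles all $t\ge t_0$ with one value of $N$, and only finitely many values of $t$ remain.
For $t\ge5$, Theorem \ref{general} gives
$$\chi^s_*(K_t)\le\chi_*(t-2)+2\le\Bigl\lceil\frac{t-1}3\Bigr\rceil+2\le t-1.$$
For $t\le4$, the graph has no subdivision of $K_t$, so after deleting loops it is properly $(t-1)$-colorable \cite{dirac}.
Take the largest of the finitely many clusterings obtained.
\hfill$\blacksquare$

\section{Concluding remarks} \label{sec:remarks}

The proof of Theorem \ref{main} can be run with any value of $D$.
Taking $D=0$ and $q=1$ makes every color in the second set an independent set.
So for every $\eps>0$ and all large $t$, every loopless graph with no strong $K_t$-immersion has a coloring with at most $(1+\eps)t$ colors in which all but $\eps t$ of the color classes are independent, and the remaining classes have components of size bounded in terms of $\eps$ alone.

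We made no attempt to optimize the constant in Corollary \ref{absolute}, and our method will not make it small.
The natural next step toward Conjecture \ref{lm_conj} is the following.

\begin{question}
Is every graph with no strong $K_t$-immersion $(t-1)$-colorable with clustering $2$?
\end{question}

Finally, $\chi^s_*(H)>\chi_*(H)$ for infinitely many graphs $H$ \cite{liu}, while Theorem \ref{general} shows that the difference is at most two when $H$ has maximum degree at least three.

\begin{question}
Is $\chi^s_*(H)\le\chi_*(H)+1$ for every graph $H$?
\end{question}

\end{document}
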